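\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tmr}{tmr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\nul}{nul}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ct}{\overrightarrow{C_3}}

\title{The inversion number of dijoins:\\ exact values, lower bounds and asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inversion number $\inv(D)$ of an oriented graph $D$ is the least number of steps needed to make $D$ acyclic, where a step reverses all arcs inside a set of vertices. We determine the inversion number of the dijoin $L\Rightarrow R$ whenever one factor has inversion number at most $4$. In particular, the dijoin conjecture holds if $\inv(L)=4$ and $\inv(R)$ is even. In general we prove $\inv(L\Rightarrow R)\ge \inv(R)+(\frac12-o(1))\log^2\inv(L)$, the first such bound with an unbounded second term. We show that the best possible second term is governed by the maximum inversion number $\inv(n)$ of a tournament of order $n$, and we improve the bound $\inv(n)\le n-\log(n+1)$ to $\inv(n)\le n-(\frac12-o(1))\log^2 n$. Finally, we disprove the conjecture of Wang, Yang and Lu that $\inv(L\Rightarrow R)=\inv(R\Rightarrow L)$.
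\end{abstract}

\section{Introduction}

All digraphs below are oriented graphs, linear algebra is over $\F$, and logarithms are to base $2$. To \emph{invert} a set $X\subseteq V(D)$ is to reverse every arc of the induced subdigraph $D\langle X\rangle$. The \emph{inversion number} $\inv(D)$ is the least number of inversions that make $D$ acyclic, and $\inv(n)$ is its maximum over oriented graphs (equivalently, tournaments) of order $n$. The study of these parameters began with Belkhechine et al.\ \cite{BBBP}. The \emph{dijoin} $L\Rightarrow R$ consists of disjoint copies of $L$ and $R$ together with all arcs from $L$ to $R$. Clearly $\inv(L\Rightarrow R)\le\inv(L)+\inv(R)$, and the ``dijoin conjecture'' asked for equality.

\begin{conjecture}[Bang-Jensen et al.\ \cite{BSH}]\label{conj:dijoin}
$\inv(L\Rightarrow R)=\inv(L)+\inv(R)$ for all oriented graphs $L$ and $R$.
\end{conjecture}

Alon et al.\ \cite{APSSW} and Aubian et al.\ \cite{AHH} disproved it. The examples in \cite{AHH} cover every pair of positive inversion numbers in which one is odd and at least $3$. Wang, Yang and Lu then showed that the conjecture survives in an infinite family of cases.

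\begin{theorem}[Wang et al.\ \cite{WYL}]\label{thm:WYL}
If $\inv(L)=1$ and $\inv(R)=k\ge2$ is even, then $\inv(L\Rightarrow R)=\inv(R\Rightarrow L)=k+1$.
\end{theorem}

The role of parity is explained by a rank parameter of Behague et al.\ \cite{BJMO}. A symmetric matrix $M$ indexed by $V(D)$ is a \emph{decycling matrix} of $D$ if reversing the arcs $xy$ with $M_{xy}=1$ makes $D$ acyclic. Let $\tmr(D)$ be the least rank of such a matrix. Then $\inv(D)\in\{\tmr(D),\tmr(D)+1\}$. We call $D$ \emph{overfull} in the second case, which occurs only when $\inv(D)$ is odd and at least $3$. The term is due to Behague and Gaudart-Wifling \cite{BG}, who use the equivalent condition $\inv(\Ct\Rightarrow D)=\inv(D)$, where $\Ct$ is the directed triangle. They determined $\inv(L\Rightarrow R)$ when one factor has inversion number at most $2$. Our first result extends Theorem~\ref{thm:WYL} and their theorem.

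\begin{theorem}\label{thm:four}
Let $\inv(L)=l\ge1$ and $\inv(R)=r\ge1$, with $\min\{l,r\}\le4$. Then
\[
\inv(L\Rightarrow R)=\inv(R\Rightarrow L)=
\begin{cases} l+r-1&\text{if $L$ or $R$ is overfull,}\\ l+r&\text{otherwise.}\end{cases}
\]
In particular, Conjecture~\ref{conj:dijoin} holds when $l=4$ and $r$ is even.
\end{theorem}

No such formula holds for large $l$ and $r$. Behague and Cromwell \cite{BC} and Williams \cite{W} recently found tournaments $L,R$ with inversion numbers $n-O(\sqrt{n\log n})$ whose dijoin has inversion number at most $n+1$. In the other direction, the best known lower bound exceeded $\max\{l,r\}$ by at most $2$ \cite{BG}. We prove the following bound, valid in the whole range.

\begin{theorem}\label{thm:lower}
If $\inv(L)=l\ge1$ and $\inv(R)=r\ge1$, then
\[
\inv(L\Rightarrow R)\ge l+r-\inv(\min\{l,r\})-2.
\]
\end{theorem}

To apply it we need an upper bound on $\inv(n)$. It is known that $n-\sqrt{2n\log n}\le\inv(n)\le n-\log(n+1)$ for large $n$ \cite{APSSW}; see also \cite{AHH}. We improve the upper bound.

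\begin{theorem}\label{thm:invn}
$\inv(n)\le n-\frac12\log^2n+O(\log n\log\log n)$.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:invn} immediately give the next corollary.

\begin{cor}\label{cor:log}
If $\inv(L)=l$, then $\inv(L\Rightarrow R)$ and $\inv(R\Rightarrow L)$ are both at least $\inv(R)+(\frac12-o(1))\log^2 l$, where $o(1)\to0$ as $l\to\infty$, uniformly in $R$.
\end{cor}

The appearance of $\inv(n)$ in Theorem~\ref{thm:lower} is unavoidable.

\begin{theorem}\label{thm:converse}
For every $n\ge1$ there are tournaments $L,R$ of order $n$ with $\inv(L)\ge(\inv(n)-1)/2$ and $\inv(L\Rightarrow R)\le\inv(R)+n-\inv(n)$.
\end{theorem}

Let $g(l)$ be the minimum of $\inv(L\Rightarrow R)-\inv(R)$ over all $L,R$ with $\inv(L)=l$. For large $l$ we have $\inv(3l)\ge2l$. So Theorems~\ref{thm:lower} and~\ref{thm:converse}, with Observation~\ref{obs}(iii) below, give
\[
l-\inv(l)-2\ \le\ g(l)\ \le\ 3l-\inv(3l).
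\]
Thus estimating $g$ and estimating $n-\inv(n)$ are the same problem, up to a constant factor in the argument.

Wang et al.\ \cite[Conjecture 1.11]{WYL} also conjectured that $\inv(L\Rightarrow R)=\inv(R\Rightarrow L)$ always holds. Behague and Cromwell \cite{BC} suspected that this is false, and we confirm their suspicion.

\begin{theorem}\label{thm:asym}
For every sufficiently large $n$ there are tournaments $L,R$ of order $n$ with $\inv(L\Rightarrow R)\le n<\inv(R\Rightarrow L)$.
\end{theorem}

It is shown in \cite{BC} that Conjecture~\ref{conj:dijoin} fails for all $l,r\ge33$. Their argument, with sharper estimates, gives a little more.

\begin{prop}\label{prop:18}
For all $l,r\ge18$ there are oriented graphs $L,R$ with $\inv(L)=l$, $\inv(R)=r$ and $\inv(L\Rightarrow R)<l+r$.
\end{prop}

Two questions remain open. First, Conjecture~\ref{conj:dijoin} is now decided for every pair $(l,r)$ except those with $l,r$ even and $6\le\min\{l,r\}\le16$. Second, we do not determine the order of $g(l)$, which lies between $\log^2l$ and $\sqrt{l\log l}$. We expect the upper bound to be the truth.

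\medskip
We now fix notation. We write $x\to y$ if $xy$ is an arc, $[P]$ for the truth value of a statement $P$, and $\nul M$ for the dimension of $\ker M$. The decycling matrices of a tournament $T$ correspond to the pairs $(\prec,\eps)$, where $\prec$ is a linear order on $V(T)$ and $\eps\in\F^{V(T)}$, through
\begin{equation}\label{eq:M}
M_{xy}=[y\to x]+[y\prec x]\quad(x\ne y),\qquad M_{xx}=\eps_x.
\end{equation}
Put $\nu(T)=|V(T)|-\tmr(T)$, and let $\delta(n)$ be the minimum of $\nu(T)$ over tournaments of order $n$, with $\delta(0)=0$.

A sequence of $k$ inversions makes $D$ acyclic exactly when the Gram matrix of the characteristic vectors of the vertices in $\F^k$ is a decycling matrix. A non-zero symmetric matrix of rank $k$ with a non-zero diagonal entry is a Gram matrix of vectors in $\F^k$. If its diagonal is zero, then $k$ is even and it is a Gram matrix of vectors in $\F^{k+1}$, but not in $\F^k$ \cite{BPR}. This gives the following lemma, stated for tournaments in \cite{BJMO}.

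\begin{lemma}\label{lem:gram}
For every oriented graph $D$, $\tmr(D)\le\inv(D)\le\tmr(D)+1$. Moreover, $D$ is overfull if and only if it has a directed cycle and all its decycling matrices of minimum rank have zero diagonal. In that case $\tmr(D)$ is even.
\end{lemma}

The following facts are standard.

\begin{observation}\label{obs}
(i) If $M$ is a decycling matrix of $D$, then $D$ extends to a tournament $T$ on $V(D)$ with decycling matrix $M$, and $\tmr(T)\ge\tmr(D)$.

(ii) Reversing all arcs does not change the set of decycling matrices. It turns $R\Rightarrow L$ into the dijoin from the reverse of $L$ to the reverse of $R$.

(iii) Deleting an arc lowers the inversion number by $0$ or $1$.
\end{observation}

Section~\ref{sec:dijoin} contains the proofs of Theorems~\ref{thm:four} and~\ref{thm:lower}, and Section~\ref{sec:invn} that of Theorem~\ref{thm:invn}. In Section~\ref{sec:codes} we attach a self-dual code to a tournament and prove the remaining results.

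\section{Proofs of Theorems~\ref{thm:four} and~\ref{thm:lower}}\label{sec:dijoin}

In the final order of $L\Rightarrow R$, the vertices of $L$ cut $R$ into intervals. Wang et al.\ \cite{WYL} and Behague and Gaudart-Wifling \cite{BG} lowered the rank by rearranging the intervals cut out by two or three vertices. We develop their idea by using all the intervals at once.

\subsection{Proof of Theorem~\ref{thm:lower}}

We begin with a way of eliminating vertices.

\begin{lemma}\label{lem:elim}
Let $T$ be a tournament, $S\subseteq V(T)$, and $N$ a decycling matrix of $T\langle S\rangle$. Define $E_{xy}=[y\to x]$ for $x\in S$, $y\notin S$. Suppose that $\ker N\subseteq\ker E^\top$, so that $E=NG$ for some $G$. Let $T'$ be obtained from $T-S$ by reversing the arcs $xy$ with $(G^\top NG)_{xy}=1$. Then $\nu(T)\ge\nul N+\nu(T')$.
\end{lemma}

\begin{proof}
Let $N'$ be a decycling matrix of $T'$. Placing $S$ first shows that
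\[
\begin{pmatrix}N&E\\E^\top&N'+G^\top NG\end{pmatrix}
\]
is a decycling matrix of $T$. It is congruent to $N\oplus N'$.
\end{proof}

Small values of $\inv(n)$ were studied in \cite{BBBP,BSH}. We prove what we need.

\begin{lemma}\label{lem:small}
The function $\delta$ is non-decreasing, and $\delta(1),\dots,\delta(6)$ are at least $1,2,2,3,3,4$ respectively.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:elim} with $|S|=1$ and $N=(1)$ gives monotonicity. Clearly $\delta(1)=1$ and $\delta(2)=2$.

Let $T$ have order $n$. If a vertex $v$ has in-degree at most $1$, let $S$ consist of $v$ and its in-neighbour, if there is one. Take $N=(0)$ or $N=(1)\oplus(0)$, the zero row belonging to $v$. This gives $\nu(T)\ge1+\delta(n-2)$. By Observation~\ref{obs}(ii), the same holds if a vertex has out-degree at most $1$. Hence $\delta(4)\ge3$, and it remains to treat $n=6$ with all in-degrees in $\{2,3\}$.

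Choose $v$ with exactly two in-neighbours $a,b$, where $a\to b$. Put $S=\{a,b,v\}$ and $N=N_0\oplus(0)$, where $N_0$ is any non-singular symmetric $2\times2$ matrix. The rows $p,q\in\F^3$ of $E$ at $a,b$ have weights in $\{2,3\}$ and $\{1,2\}$ respectively. So one of $p,q,p+q$ has weight $2$. With $K=pq^\top+qp^\top$, the four choices of $N_0$ make $G^\top NG$ equal to
\[
K,\quad K+pp^\top,\quad K+qq^\top,\quad K+(p+q)(p+q)^\top.
\]
Thus two of the resulting tournaments $T'$ on three vertices differ in exactly one arc. One of these two is transitive, and $\nu(T)\ge1+3$.
\end{proof}

A \emph{family} is a finite list $\D=(d_i)_{i\in I}$ of vectors with sum zero. Its \emph{rank} $\rho$ is the dimension of its span, whose elements we write as columns in some basis. An \emph{arrangement} of $\D$ is a linear order $\prec$ on $I$ together with some $\eps\in\F^I$. It has the $\rho\times\rho$ matrix
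\[
\Theta=\sum_{i\prec j}d_id_j^\top+\sum_i\eps_id_id_i^\top.
\]
The matrix $\Theta+\Theta^\top$ is the same for all arrangements. Call $F$ a \emph{target} if $F+\Theta$ is symmetric for one, and hence every, arrangement. Define
\[
h(\D)=\min_F\max_\Theta\nul(F+\Theta).
\]
This number does not depend on the basis, and zero members of $\D$ do not affect it.

Because $\sum d_i=0$, the matrix $\Theta$ is unchanged if we move the first index to the end. It is also unchanged if we reverse the order and change every $\eps_i$. So we may always assume that a prescribed index $i$ comes last and has $\eps_i=1$. That index then contributes nothing to $\Theta$.

To \emph{merge} some members of a family is to replace them by their sum.

\begin{lemma}\label{lem:merge}
If $\D'$ is obtained from $\D$ by merging, then $h(\D)\ge h(\D')$. Moreover, $h(\D)\ge\delta(\rho)$, where $\rho$ is the rank of $\D$.
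\end{lemma}

\begin{proof}
It suffices to merge two members $a,b$. Fix $\lambda\in\F$ and an arrangement of $\D'$ with matrix $\Theta'$. If $a+b$ has $\eps$-value $0$, replace it by $a,b$, in this order, with values $\lambda,0$. Otherwise replace it by $b,a$ with values $1,\lambda+1$. In both cases we get an arrangement of $\D$ with matrix $\Theta'+ab^\top+\lambda aa^\top$.

Let $F$ be a target for $\D$, and put $F_\lambda=F+ab^\top+\lambda aa^\top$. If $\D'$ has rank $\rho$, then $F_0$ is a target for $\D'$ and we are done. Otherwise, use a basis consisting of $a$ followed by a basis of the span of $\D'$. Choose $\lambda$ so that the first entry of $F_\lambda$ is $1$. Then
\[
F_\lambda+\Theta'=\begin{pmatrix}1&y^\top\\y&F'+\Theta'\end{pmatrix},
\]
where $y$ and $F'$ do not depend on $\Theta'$. This matrix has the same nullity as $F'+yy^\top+\Theta'$, and $F'+yy^\top$ is a target for $\D'$.

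For the second assertion, choose a basis $e_1,\dots,e_\rho$ among the members. Merge all the others and put their sum last with $\eps$-value $1$. A target satisfies $F_{ij}+F_{ji}=1$ for $i\ne j$, so $F_{ij}=[i\to j]$ defines a tournament of order $\rho$. By \eqref{eq:M}, the matrices $F+\Theta$ are exactly its decycling matrices.
\end{proof}

Let $A$ be a decycling matrix of a tournament $L$, with order $u_1\prec\dots\prec u_n$. It induces a non-degenerate form on $\F^{V(L)}/\ker A$. Let $\bar u_i$ be the image of the unit vector of $u_i$, so that $A$ is the Gram matrix of the $\bar u_i$. Put $\bar u_0=\bar u_{n+1}=0$ and
\[
\D(A)=(\bar u_i+\bar u_{i+1})_{0\le i\le n}.
\]
This is a family whose rank is $\rank A$.

\begin{lemma}\label{lem:gain}
Let $L,R$ be tournaments, $M$ a decycling matrix of $L\Rightarrow R$, and $A$ its principal submatrix on $V(L)$. Then $\rank M\ge\tmr(R)+h(\D(A))$.
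\end{lemma}

\begin{proof}
Represent each vertex $x$ by a vector $\mathbf x$ in a non-degenerate space $\mathcal V$ of dimension $\rank M$, with $\langle\mathbf x,\mathbf y\rangle=M_{xy}$. Put $\mathbf u_0=\mathbf u_{n+1}=0$ and $d_i=\mathbf u_i+\mathbf u_{i+1}$. For $0\le j\le n$, let $R_j$ be the set of vertices of $R$ preceded by exactly $j$ vertices of $L$. For $x\in R_j$ and $0\le i\le n$ we have $\langle\mathbf x,\mathbf u_i\rangle=[j<i]$. Hence
\[
\langle\mathbf x,d_i\rangle=[i=j]\qquad(0\le i<n).
\]

Take an arrangement of $\{0,\dots,n\}$ in which $n$ is last and $\eps_n=1$. For $i,j<n$, put $P_{ii}=\eps_i$, and for $i\neq j$ put $P_{ij}=1$ exactly when the arrangement changes the natural order of $i$ and $j$. Set $P_{ij}=0$ if $i=n$ or $j=n$. Define $\Phi:\mathcal V\to\mathcal V$ by
\[
\Phi v=v+\sum_{i,j}P_{ij}\langle d_j,v\rangle d_i.
\]
For $x\in R_i$ and $y\in R_j$ we get $\langle\mathbf x,\Phi\mathbf y\rangle=M_{xy}+P_{ij}$. These entries form a decycling matrix of $R$. Indeed, the new order permutes the intervals $R_i$ and reverses those with $P_{ii}=1$. Therefore $\tmr(R)\le\rank M-\nul\Phi$.

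Let $U$ be the span of the $\mathbf u_i$. The map $\Phi$ preserves $U$, has its kernel in $U$, and is the identity on $U\cap U^\perp$. So $\nul\Phi$ is the nullity of the induced map on $U/(U\cap U^\perp)$. This quotient is isometric to $\F^{V(L)}/\ker A$, with $(d_i)$ corresponding to $\D(A)$. In a basis with Gram matrix $G$, the induced map is
\[
(G^{-1}+\Theta_0+\Theta)G.
\]
Here $\Theta$ belongs to our arrangement, and $\Theta_0$ to the natural order with $\eps=(0,\dots,0,1)$. Since $G^{-1}+\Theta_0$ is a target, some arrangement gives $\nul\Phi\ge h(\D(A))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Observation~\ref{obs}(ii), we may assume $l\le r$. Take a decycling matrix $M$ of $L\Rightarrow R$ of minimum rank, and extend $L,R$ to tournaments by Observation~\ref{obs}(i). The submatrix $A$ has rank at least $\tmr(L)\ge l-1$. Lemmas~\ref{lem:small} to~\ref{lem:gain} give
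\[
\inv(L\Rightarrow R)\ge\rank M\ge r-1+\delta(l-1)\ge(r-1)+(l-1)-\inv(l).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

A \emph{triangle} is a family $(a,b,a+b)$ with $a,b$ independent.

\begin{lemma}\label{lem:triangles}
If $a,b,a',b'$ are independent, then
\[
h(a,b,a+b,a',b',a'+b')=4\qquad\text{and}\qquad h(a,b,a+b,a',a')=3.
\]
\end{lemma}

\begin{proof}
Let $P=\langle a,b\rangle$, and let $Q$ be the span of the other members. We make $F+\Theta$ zero. The matrices $aa^\top$, $bb^\top$ and $(a+b)(a+b)^\top$ span all symmetric matrices on $P$, and the analogous statement holds for $Q$. So once the order is fixed, $\eps$ can be chosen to clear both diagonal blocks. It remains to give the $(P,Q)$ block of $\Theta$ an arbitrary value.

Put $a,b,a+b$ in this order and insert the other members. Such a member $q$ contributes $p_qq^\top$ to the block, where $p_q$ is the sum of the members of the first triangle preceding $q$. Each $p_q$ may be chosen freely in $P\setminus\{b\}$. Given $y,y'\in P$, pick $p\in P\setminus\{b,b+y,b+y'\}$. In the first family, the choices $p+y$, $p+y'$, $p$ for $a'$, $b'$, $a'+b'$ give the block $ya'^\top+y'b'^\top$. In the second, the choices $p+y$, $p$ give $ya'^\top$.
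\end{proof}

\begin{lemma}\label{lem:structure}
Let $\D$ be a family of non-zero vectors, of rank $\rho$.

(i) If $\rho=3$, then $h(\D)=3$ unless $\D$ has exactly four members.

(ii) If $\rho\in\{4,5\}$, then $h(\D)\ge4$ unless all but $\rho$ members are equal to one vector $z$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_\rho$ among the members, and put $e=\sum e_i$. The other members form a list $\mathcal X$ with sum $e$. If $x\notin\{0,e\}$ lies in the span of $\mathcal X$, we can merge $\D$ into
\begin{equation}\label{eq:split}
(e_1,\dots,e_\rho,x,x+e).
\end{equation}
This splits into two families with independent spans, of ranks $|x|$ and $\rho-|x|$, where $|x|$ is the weight of $x$ in our basis. In each case below we finish with Lemmas~\ref{lem:merge} and~\ref{lem:triangles}.

(i) If some $x\in\mathcal X$ differs from $e$, then \eqref{eq:split} consists of a triangle and two equal vectors. Otherwise $\mathcal X$ consists of an odd number of copies of $e$. If there are at least three, merge all but two of them with $e_3$ to obtain $(e_1,e_2,e_1+e_2,e,e)$.

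(ii) We consider two cases.

\textbf{Case 1.} The span of $\mathcal X$ contains some $x$ with $2\le|x|\le\rho-2$. Then \eqref{eq:split} can be merged into two triangles with independent spans.

\textbf{Case 2.} There is no such $x$. After renumbering, the span of $\mathcal X$ lies in the plane $Z=\langle e_\rho,e\rangle$. The members outside $Z$ are exactly $e_1,\dots,e_{\rho-1}$, and those inside $Z$ span $Z$. If all but one of the latter are equal, we are in the exceptional situation.

Otherwise, either all three non-zero vectors of $Z$ occur, or two of them occur at least twice each. After at most one merge we therefore have a triangle spanning $Z$. The remaining members in $Z$ sum to $e_1+\dots+e_{\rho-1}$. Merging them with $e_{\rho-1}$ leaves $(e_1,\dots,e_{\rho-2},e_1+\dots+e_{\rho-2})$ beside the triangle. Its span meets $Z$ trivially, and it is a triangle or can be merged into one.
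\end{proof}

The exceptional families arise only from tournaments of small minimum rank.

\begin{lemma}\label{lem:four}
If $A$ is a decycling matrix of a tournament $L$, then $h(\D(A))\ge\min\{\tmr(L),4\}$. If $\tmr(L)\ge2$ and $\rank A\ge3$, then $h(\D(A))\ge3$.
\end{lemma}

\begin{proof}
Put $\rho=\rank A\ge\tmr(L)$ and $h=h(\D(A))\ge\delta(\rho)$. By Lemma~\ref{lem:small}, both assertions hold if $\rho\le2$ or $\rho\ge6$. Also $h\ge2$ if $\rho=3$, and $h\ge3$ if $\rho\in\{4,5\}$. It therefore suffices to show, in the exceptional situations of Lemma~\ref{lem:structure}, that $\tmr(L)\le1$ when $\rho=3$ and $\tmr(L)\le3$ when $\rho\in\{4,5\}$.

Suppose first that a sequence $0,v_1,\dots,v_n,0$ of vectors changes value at most five times. Let $L_0$ be the tournament for which the Gram matrix of the $v_i$ is a decycling matrix with order $u_1\prec\dots\prec u_n$. The initial run of zeros gives a transitive set dominating all other vertices, and the final run gives one dominated by all others. The rest of $L_0$ arises from a tournament of order at most $4$ by replacing vertices with transitive tournaments. That tournament has a decycling matrix of rank at most $1$, by Lemma~\ref{lem:small}. Repeating its rows and columns, and adding zero ones, gives $\tmr(L_0)\le1$.

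If $\rho=3$, apply this with $v_i=\bar u_i$, so that $L_0=L$. If $\rho\in\{4,5\}$, write $\bar u_i=v_i+\lambda_iz$ with $v_i$ in a fixed complement of $\langle z\rangle$. The sequence of the $v_i$ changes value at most $\rho\le5$ times. Put $\mu_i=\langle v_i,z\rangle$. Then $A$ differs from the Gram matrix of the $v_i$ by $\lambda\mu^\top+\mu\lambda^\top+\langle z,z\rangle\lambda\lambda^\top$, which has rank at most $2$. Hence $\tmr(L)\le\tmr(L_0)+2\le3$.
\end{proof}

Lemmas~\ref{lem:gain} and~\ref{lem:four}, together with Observation~\ref{obs}, give the lower bound in the next corollary. Block diagonal matrices give the upper bound.

\begin{cor}\label{cor:tmr}
If $\min\{\tmr(L),\tmr(R)\}\le4$, then $\tmr(L\Rightarrow R)=\tmr(L)+\tmr(R)$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Observation~\ref{obs}(ii), it suffices to compute $\inv(L\Rightarrow R)$ when $l\le4$. Put $k=\tmr(L)+\tmr(R)=\tmr(L\Rightarrow R)$. If one factor is not overfull, then $L\Rightarrow R$ has a block diagonal decycling matrix of rank $k$ with a non-zero diagonal entry. So $\inv(L\Rightarrow R)=k$ by Lemma~\ref{lem:gram}, as required.

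Suppose both factors are overfull, so that $\tmr(L)=2$. We need $\inv(L\Rightarrow R)=k+1$. By Lemma~\ref{lem:gram}, it is enough to show that every decycling matrix $M$ of rank $k$ has zero diagonal. Extend $L,R$ to tournaments as in Observation~\ref{obs}(i), and let $A,B$ be the diagonal blocks of $M$. Lemma~\ref{lem:gain} gives $h(\D(A))\le2$, so $\rank A=2$ by Lemma~\ref{lem:four}. As $L$ is overfull, $A$ has zero diagonal.

Choose $u\prec u'$ in $L$ with $A_{uu'}=1$. Let $p$ and $q$ be the indicator vectors of the vertices of $R$ before $u$ and between $u$ and $u'$, respectively. Taking the Schur complement of the block on $\{u,u'\}$ shows that $B'=B+pq^\top+qp^\top$ has rank at most $k-2=\tmr(R)$. It is a decycling matrix of $R$, since it interchanges two consecutive intervals. As $R$ is overfull, $B'$ has zero diagonal, and hence so does $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:invn}}\label{sec:invn}

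The earlier bounds \cite{APSSW,AHH} save one inversion each time the tournament is halved. We save almost $\log n$ inversions at each halving, by reading the order from an Euler tour. The connection between Euler tours and nullities over $\F$ is in the spirit of Cohn and Lempel \cite{CL} and Bouchet \cite{Bou}.

\begin{lemma}\label{lem:step}
If $d\ge1$, $m\ge0$ and $n\ge2m+10\cdot2^d$, then $\delta(n)\ge\delta(m)+d-\lceil\log d\rceil$.
\end{lemma}

\begin{proof}
Let $T$ have order $n$, and let $S$ be any set of $n-m-2^d$ vertices. Define $E$ as in Lemma~\ref{lem:elim}, and put $X=\ker E^\top\subseteq\F^S$. Then $\dim X\ge2|S|-n\ge8\cdot2^d$. For $x\in S$ and $\eta\in\F$, consider the linear functional on $X$ given by
\[
a_x^\eta(w)=\eta w_x+\sum_{y\in S,\ y\to x}w_y.
\]
For $\mathbf w=(w^1,\dots,w^j)\in X^j$, evaluate these functionals coordinatewise. Let $H(\mathbf w)$ be the multigraph on $\F^j$ with one edge between $a_x^0(\mathbf w)$ and $a_x^1(\mathbf w)$ for each $x\in S$. Call it \emph{even} if all degrees are even, loops counting twice.

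\begin{claim}\label{cl:giant}
For some $\mathbf w\in X^d$, the graph $H(\mathbf w)$ is even and has a component containing more than two thirds of $\F^d$.
\end{claim}

\begin{proof}
Choose $\mathbf w$ uniformly at random. The graph of the empty tuple is even. Suppose $H(w^1,\dots,w^i)$ is even. For $p\in\F^i$, the parity of the degree of $(p,1)$ in $H(w^1,\dots,w^{i+1})$ is a linear function of $w^{i+1}$, and the degree of $(p,0)$ has the same parity. So evenness persists with probability at least $2^{-2^i}$. Hence $H(\mathbf w)$ is even with probability greater than $2^{-2^d}$.

Next, choose vertices $x_1,\dots,x_q\in S$ successively, where $q=4\cdot2^d$. The functionals of $x_1,\dots,x_{i-1}$ span a proper subspace $K_i$ of $X^*$. Since the coordinate functionals span $X^*$, we can choose $x_i$ with $a_{x_i}^0+a_{x_i}^1\notin K_i$. One of $a_{x_i}^0,a_{x_i}^1$ then lies outside the span of $K_i$ and the other. So one end of the $i$th edge is uniform on $\F^d$, conditionally on its other end and on the ends of all earlier edges.

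Call $Y\subseteq\F^d$ \emph{balanced} if its density is in $[\frac13,\frac23]$. The probability that no edge leaves a given balanced set is at most $(2/3)^q<4^{-2^d}$. There are at most $2^{2^d}$ such sets. Thus for some $\mathbf w$ the graph is even and no union of its components is balanced. This forces a component of density greater than $\frac23$.
\end{proof}

\begin{claim}\label{cl:euler}
For some $j$ with $d-\lceil\log d\rceil\le j\le d$ and some $\mathbf w\in X^j$, the graph $H(\mathbf w)$ is even and connected.
\end{claim}

\begin{proof}
Start with the tuple from Claim~\ref{cl:giant}, and let $Y_0$ be the complement of the large component. By averaging, choose $z_i$ so that the density of $Y_{i+1}=Y_i\cap(Y_i+z_i)$ is at most the square of that of $Y_i$. After $\lceil\log d\rceil$ steps the density is less than $3^{-d}$, so the set is empty. Hence every coset of the span $Z$ of the $z_i$ meets the large component. Apply to the tuple a linear surjection $\F^d\to\F^j$ with kernel $Z$. The graph of the new tuple is the image of the old graph, so it is even and connected.
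\end{proof}

Fix $\mathbf w$ as in Claim~\ref{cl:euler}, and write $\mathbf w_x=(w_x^1,\dots,w_x^j)$. These vectors span $\F^j$ by connectivity, so $w^1,\dots,w^j$ are independent. Order $S$ along an Euler tour of $H(\mathbf w)$ starting at $0$. The tour enters the edge of $x$ at $\sum_{y\prec x}\mathbf w_y$, and this point equals $a_x^{\eps_x}(\mathbf w)$ for some $\eps_x$. By \eqref{eq:M}, the decycling matrix $N$ of $T\langle S\rangle$ given by $(\prec,\eps)$ satisfies $Nw^i=0$ for all $i$.

Now replace $N$ by a decycling matrix of $T\langle S\rangle$ of least nullity among those annihilating all the $w^i$. We claim that $\nul N\le2^j$. Suppose $\sum_{x\in I}\mathbf w_x=0$ for an interval $I$ of its order. Reversing $I$ gives the decycling matrix $N+\one_I\one_I^\top$, which also annihilates the $w^i$. If $\one_I$ were not orthogonal to $\ker N$, this matrix would have smaller nullity. So every $w\in\ker N$ sums to zero on $I$. Consequently, the sum of $w$ over an initial segment depends only on the sum of the $\mathbf w_x$ over that segment. As $w$ is determined by these sums, $\nul N\le2^j\le2^d$.

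If $(E^\top w)_y\ne0$ for some $w\in\ker N$ and $y\notin S$, move $y$ into $S$ and place it last, with any diagonal entry. This borders $N$ by a column outside its column space, and so lowers its nullity by one. The $w^i$, extended by zero, remain in both $\ker N$ and $\ker E^\top$. After at most $2^d$ such moves we have $\ker N\subseteq\ker E^\top$ and $\nul N\ge j$, and at least $m$ vertices remain outside $S$. Lemmas~\ref{lem:elim} and~\ref{lem:small} give $\nu(T)\ge j+\delta(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invn}]
The numbers $n_d=10d\,2^d$ satisfy $n_d=2n_{d-1}+10\cdot2^d$. By Lemma~\ref{lem:step},
\[
\delta(n_d)\ge\sum_{i=1}^d\bigl(i-\lceil\log i\rceil\bigr)\ge\tfrac12d^2-d\lceil\log d\rceil.
\]
The largest $d$ with $n_d\le n$ is $\log n-O(\log\log n)$. The theorem follows because $\delta$ is non-decreasing and $\inv(n)\le n-\delta(n)+1$.
\end{proof}

\section{Dijoins and self-dual codes}\label{sec:codes}

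We use the construction of Behague and Cromwell \cite{BC}; that of Williams \cite{W} is essentially the same. Let $R$ be a tournament with a non-singular decycling matrix $B$, with order $v_1\prec\dots\prec v_n$. Put $C_{ij}=[j\le i]$ and $A=CB^{-1}C^\top$. Let $L$ be the tournament having $A$ as a decycling matrix with order $u_1\prec\dots\prec u_n$. Then
\begin{equation}\label{eq:partner}
\begin{pmatrix}A&C\\C^\top&B\end{pmatrix}
\end{equation}
has rank $n$ and is a decycling matrix of $L\Rightarrow R$, with order $v_1\prec u_1\prec\dots\prec v_n\prec u_n$. If $B$ has a non-zero diagonal entry, then $\inv(L\Rightarrow R)\le n$, and we call $L$ a \emph{partner} of $R$. Every tournament has a partner: choose the diagonal of $B$ so that all its leading principal minors are $1$.

For a tournament $T$ of order $n$, let $\Omega(T)$ consist of two points $x^0,x^1$ for each vertex $x$ and two further points $\alpha_T,\omega_T$. For $w\in\F^{V(T)}$ define $c_w\in\F^{\Omega(T)}$ by
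\[
c_w(x^\eta)=\eta w_x+\sum_{y\to x}w_y,\qquad c_w(\alpha_T)=0,\qquad c_w(\omega_T)=\sum_yw_y.
\]
Let $\Gamma(T)$ be the code spanned by the $c_w$ and the all-ones word $\one$. It has length $2n+2$ and dimension $n+1$. It is self-dual, because
\[
c_w\cdot c_{w'}=\sum_{x\ne y}w_xw'_y+\sum_xw_xw'_x+\sum_xw_x\sum_yw'_y=0.
\]

For a code $\Gamma$ and a perfect matching $m$ of its coordinates, let $\Gamma^m$ be the subcode of words that are constant on each pair of $m$. Let $m_T$ consist of the pairs $\{x^0,x^1\}$ and $\{\alpha_T,\omega_T\}$. A decycling matrix $M$ with order $x_1\prec\dots\prec x_n$ and diagonal $\eps_1,\dots,\eps_n$ defines the matching $m$ with pairs
\[
\{\alpha_T,x_1^{\eps_1}\},\qquad\{x_i^{1+\eps_i},x_{i+1}^{\eps_{i+1}}\}\ \ (1\le i<n),\qquad\{x_n^{1+\eps_n},\omega_T\}.
\]
The matchings obtained in this way are exactly those that form a single cycle with $m_T$. By \eqref{eq:M}, $Mw=0$ if and only if $c_w$ is constant on these pairs. Hence
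\begin{equation}\label{eq:null}
\dim\Gamma(T)^m=\nul M+1.
\end{equation}

\begin{lemma}\label{lem:glue}
Let $L,R$ be tournaments.

(i) For every decycling matrix $M$ of $L\Rightarrow R$, there is a perfect matching $m$ of $\Omega(L)\cup\Omega(R)$ containing $\{\omega_L,\alpha_R\}$ with $\dim(\Gamma(L)\oplus\Gamma(R))^m=\nul M+1$.

(ii) If $L$ is a partner of $R$, then some bijection $\varphi:\Omega(L)\to\Omega(R)$ with $\varphi(\alpha_L)\ne\omega_R$ maps $\Gamma(L)$ onto $\Gamma(R)$.
\end{lemma}

\begin{proof}
Identify the two further points of $\Omega(L\Rightarrow R)$ with $\alpha_L$ and $\omega_R$. By definition, $\Gamma(L\Rightarrow R)$ is obtained from the words of $\Gamma(L)\oplus\Gamma(R)$ with equal entries at $\omega_L$ and $\alpha_R$ by deleting these two coordinates. The deletion is injective, since the words of $\Gamma(L)$ have even weight. So (i) follows from \eqref{eq:null}.

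For the matrix \eqref{eq:partner} the order alternates between the factors. Thus $m$ is a bijection $\varphi:\Omega(L)\to\Omega(R)$, and it sends $\alpha_L$ to $v_1^0$ or $v_1^1$. Since $\nul M+1=n+1=\dim\Gamma(L)$, it maps $\Gamma(L)$ onto $\Gamma(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $R$ be a tournament of order $n$ with $\inv(R)=\inv(n)$, and let $L$ be a partner. Then $\inv(L\Rightarrow R)\le n=\inv(R)+n-\inv(n)$. Put $k=\tmr(L)$ and $\Gamma=\Gamma(R)$. By Lemma~\ref{lem:gram}, it suffices to prove $\tmr(R)\le2k$.

By \eqref{eq:null} and Lemma~\ref{lem:glue}(ii), some perfect matching $m$ of $\Omega(R)$ has $\dim\Gamma^m=n+1-k$. Suppose $m\cup m_R$ has $z+1$ cycles, counting a common pair as a cycle. Let $Z$ be the span of their indicator vectors. Then $Z\cap\Gamma=\langle\one\rangle$, since only $0$ and $\one$ in $\Gamma$ are constant on the pairs of $m_R$. Also $Z$ is orthogonal to $\Gamma^m$. Hence $\Gamma^m\subseteq(\Gamma+Z)^\perp$, which has dimension $n+1-z$. So $z\le k$.

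Take pairs $\{p,q\},\{p',q'\}$ of $m$ in different cycles and replace them by $\{p,p'\},\{q,q'\}$. This joins the two cycles and lowers $\dim\Gamma^m$ by at most one. After $z$ such steps there is a single cycle, and \eqref{eq:null} gives $\tmr(R)\le k+z\le2k$.
\end{proof}

Call a self-dual code \emph{good} if it has the following two properties.
\begin{itemize}
\item[(a)] No non-identity permutation of the coordinates preserves it.
\item[(b)] For any $j\ge1$ disjoint pairs of coordinates, the codewords that are unions of these pairs form a space of dimension less than $j/2$.
\end{itemize}

\begin{lemma}\label{lem:good}
For every sufficiently large $n$, some tournament $R$ of order $n$ has a good code $\Gamma(R)$.
\end{lemma}

\begin{proof}
Put $N=2n+2$. Oral and Phelps \cite{OP} proved that the proportion of binary self-dual codes of length $N$ satisfying (a) tends to $1$. We also use the count from \cite{MST}: a self-orthogonal code of length $N$ and dimension $k+1$ containing $\one$ lies in exactly $\prod_{i=1}^{n-k}(2^i+1)$ self-dual codes.

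Suppose (b) fails for $j$ pairs. Put $k=\lceil j/2\rceil$ if $j\le n$, and $k=\lceil j/2\rceil-1$ if $j=n+1$. Then the code contains a $k$-dimensional subspace $W$ of the span of these pairs with $\one\notin W$. Here $1\le k\le(n+1)/2$ and $j\le2k+2$. There are at most $N^{2j}$ choices for the pairs and at most $4\cdot2^{k(j-k)}$ for $W$. Each $W$ lies in a proportion at most $2^{-kn+k^2/2}$ of the self-dual codes. The proportion failing (b) for this $j$ is therefore at most
\[
4N^{2j}\,2^{k(j-k/2-n)}\le4\bigl(N^8\,2^{3-n/4}\bigr)^k.
\]
Summing over $j$ shows that almost all self-dual codes of length $N$ are good.

Choose a tournament $R$ on a fixed set of $n$ vertices, and interchange the coordinates $x^0,x^1$ of $\Gamma(R)$ for some set of vertices $x$. The resulting code determines both choices. Indeed, on its words vanishing at $\alpha_R$, the map $(c(x^0)+c(x^1))_x\mapsto(c(x^0))_x$ has off-diagonal entries $[y\to x]$, and its diagonal records the interchanges. We thus obtain $2^{n(n+1)/2}$ distinct codes. This is more than a third of all $\prod_{i=1}^n(2^i+1)$ self-dual codes, so one of them is good. Goodness is invariant under permutations of the coordinates, and the lemma follows.
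\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Take $R$ from Lemma~\ref{lem:good} and a partner $L$. Then $\inv(L\Rightarrow R)\le n$, and $\Gamma(L)$ is good by Lemma~\ref{lem:glue}(ii). Suppose that $\inv(R\Rightarrow L)\le n$. Lemma~\ref{lem:glue}(i), with the factors interchanged, gives a matching $m$ containing $\{\omega_R,\alpha_L\}$ such that $W=(\Gamma(L)\oplus\Gamma(R))^m$ has dimension at least $n+1$.

Let $m$ have $j$ pairs inside $\Omega(L)$. Then it also has $j$ pairs inside $\Omega(R)$. Let $\mu_L$ and $\mu_R$ be the dimensions of the spaces of words of $\Gamma(L)$ and $\Gamma(R)$ that are unions of these pairs. By self-duality, the words of $\Gamma(L)$ constant on its $j$ pairs form a space of dimension $n+1-j+\mu_L$. The projection of $W$ to $\Gamma(L)$ has its image in this space, and its kernel has dimension $\mu_R$. Hence
\[
n+1\le\dim W\le n+1-j+\mu_L+\mu_R.
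\]
By (b), this forces $j=0$. So $m$ is a bijection $\psi:\Omega(L)\to\Omega(R)$ that maps $\Gamma(L)$ onto $\Gamma(R)$ and has $\psi(\alpha_L)=\omega_R$. With $\varphi$ as in Lemma~\ref{lem:glue}(ii), $\psi\varphi^{-1}$ is a non-identity permutation preserving $\Gamma(R)$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:18}]
We follow the count in \cite{BC}, with $n=35$. By MacWilliams \cite{Mac}, the number of symmetric $n\times n$ matrices of rank $k$ is
\[
\prod_{i=1}^{\lfloor k/2\rfloor}(1-4^{-i})^{-1}\prod_{i=0}^{k-1}(2^{n-i}-1).
\]
So fewer than $1.46\cdot2^{459}$ have rank at most $17$, and more than $0.41\cdot2^{630}$ are non-singular.

A tournament is determined by a decycling matrix and its order, and $35!<2^{133}$. Hence, for a fixed order, fewer than $2^{35}\cdot2^{133}\cdot1.46\cdot2^{459}<0.19\cdot2^{630}$ symmetric matrices are decycling matrices of tournaments with $\tmr\le17$. The map $B\mapsto CB^{-1}C^\top$ permutes the non-singular symmetric matrices, and $2\cdot0.19<0.41$. So some $B$ gives $\tmr(L),\tmr(R)\ge18$. As $B$ has odd rank, its diagonal is non-zero, and $\inv(L\Rightarrow R)\le35$.

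Now replace $L$ by $\Ct\Rightarrow L$, repeating this $l-18$ times in all, and replace $R$ by $R\Rightarrow\Ct$, $r-18$ times in all. By Corollary~\ref{cor:tmr}, the new factors have inversion numbers at least $l$ and $r$. Their dijoin has inversion number at most $35+(l-18)+(r-18)=l+r-1$. Finally, by Observation~\ref{obs}(iii), we can delete arcs inside the factors until their inversion numbers are exactly $l$ and $r$.
\end{proof}

\end{document}
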